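\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\thispagestyle{empty}

\begin{center}
\Large\bfseries
Point distributions in rectifiable metric spaces:\\
a short proof of Skriganov's bounds
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5in}

We give a short, self-contained proof of Skriganov's bounds for sums of
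distances and for ball discrepancies in compact $d$-rectifiable metric
spaces. It replaces his constant $d2^{d-1}$ by $1+3\sqrt{d-1}$, which is
never larger (Theorem~\ref{main}).

Both bounds are reduced to a partition problem by computing one mean and
one variance, with no invariance principle (Theorem~\ref{basic}).

The partition is obtained by laying thin columns of the cube end to end
and cutting the resulting segment into parts of equal measure
(Theorem~\ref{part}). No induction is used, and one argument covers all
dimensions and all numbers of points.

\newpage

\section*{Contents}

\noindent 1. Introduction

\noindent 2. Equal measure partitions and random distributions

\noindent 3. Construction of partitions by columns. Proof of Theorem~\ref{main}

\noindent References

\section{Introduction}

Throughout, $\M$ is a compact metric space, $\rho$ is its metric, and $\mu$
is a Borel probability measure on it. A \emph{distribution} is a set
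$\D_N=\{x_1,\dots,x_N\}$ of $N$ distinct points of $\M$. Its sum of
distances, and the mean distance in $\M$, are
\begin{equation}
\rho[\D_N]=\sum_{i,j=1}^N\rho(x_i,x_j),\qquad
\langle\rho\rangle=\iint\limits_{\M\times\M}\rho(x,y)\,d\mu(x)\,d\mu(y).
\end{equation}

Denote by $T$ the set of values of $\rho$, and by
$B_r(y)=\{x:\rho(x,y)\le r\}$ the closed ball. Given a finite non-negative
Borel measure $\xi$ on $T$, the discrepancy of $\D_N$ in a ball $B$ and its
quadratic discrepancy are
\begin{align}
\Lambda[B,\D_N]&=\#(B\cap\D_N)-N\mu(B),\\
\lambda[\xi,\D_N]&=\int\limits_T\int\limits_{\M}
\Lambda[B_r(y),\D_N]^2\,d\mu(y)\,d\xi(r).
\end{align}
The quantities to be estimated are
\begin{equation}
\rho_N(\M)=\sup_{\D_N}\rho[\D_N],\qquad
\lambda_N(\xi,\M)=\inf_{\D_N}\lambda[\xi,\D_N].
\end{equation}

The following class of spaces was introduced by Skriganov \cite{Sk1}. The
cube $I^d=[0,1]^d$ carries the Euclidean norm $\|\cdot\|$, and $\Lip(f)$
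stands for the least $c$ such that $\rho(f(Z),f(Z'))\le c\|Z-Z'\|$ on the
domain of $f$.

\begin{definition}\label{rect}
The space $\M$ is $d$-rectifiable if one can find an absolutely continuous
measure $\nu$ on $I^d$, a measurable set $\cO\subset I^d$ and a Lipschitz
injection $f:\cO\to\M$ with $\mu(\M\setminus f(\cO))=0$ and
$\mu(\cE)=\nu(f^{-1}(\cE))$ for all $\mu$-measurable $\cE\subset\M$.
\end{definition}

We always replace $\nu$ by its restriction to $\cO$. Then $\nu$ is an
absolutely continuous probability measure on $I^d$ with $\nu(\cO)=1$, and
$\mu$ is its image under $f$.

\begin{theorem}\label{main}
Let $\M$ be $d$-rectifiable, let $f$ be as in Definition~\ref{rect}, and put
$C_d=1+3\sqrt{d-1}$. For every $N\ge1$,
\begin{equation}\label{dist}
\rho_N(\M)\ge N^2\langle\rho\rangle-C_d\Lip(f)\,N^{1-\frac1d}.
\end{equation}
If there is a constant $c_0(\xi)>0$ such that
\begin{equation}\label{xi}
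\xi([a,b))\le c_0(\xi)(b-a)\quad\text{for all } a,b\in T,\ a\le b,
\end{equation}
then, for every $N\ge1$,
\begin{equation}\label{disc}
\lambda_N(\xi,\M)\le\tfrac12\,C_d\Lip(f)\,c_0(\xi)\,N^{1-\frac1d}.
\end{equation}
\end{theorem}

Skriganov's theorem \cite[Theorem~1.1]{Sk1} is this statement with
$d2^{d-1}$ in place of $C_d$. It follows from Theorem~\ref{main}, because
\begin{equation}\label{const}
C_d\le 3d-2\le d^2\le d2^{d-1}\quad\text{for all integers } d\ge1.
\end{equation}
The variant stated in the journal version \cite{Sk2} is treated in
Remark~\ref{journal}. In Remark~\ref{sharp} we show that, over all
$d$-rectifiable spaces, the constant in \eqref{dist} is optimal up to an
absolute factor.

Estimates of this kind originate in the work of Alexander \cite{Al} and
Stolarsky \cite{St} on spheres with the chordal metric, where Beck \cite{Be}
showed that the exponent $1-\frac1d$ is exact. Their method, which is followed
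in \cite{Sk1} and here, is to take one point from each part of an equal measure
partition and to average over all choices.

The proof in \cite{Sk1,Sk2} has two components. The discrepancy is expressed
through auxiliary symmetric difference metrics by a probabilistic invariance
principle. The cube is then divided into boxes by an induction over the
coordinates, with a new family of one-dimensional measures at each stage.

For the first component we substitute the variance computation that is
standard in jittered sampling, see \cite{BC,BCCGT}, and we claim no novelty for
it. The main simplification is in the second component. Only the \emph{sum} of
the diameters of the parts matters, and it is allowed to be of order
$N^{1-1/d}$. Hence about $N^{1-1/d}$ of the parts may be disconnected and as
wide as the whole cube. With this freedom it is enough to subdivide a single
one-dimensional measure.

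Section~2 contains the reduction to partitions (Theorem~\ref{basic}). In
Section~3 we construct the partition (Theorem~\ref{part}), compare it with
earlier constructions, and deduce Theorem~\ref{main}. The proofs use no result
from the works cited.

\section{Equal measure partitions and random distributions}

By an \emph{equal measure partition} for a probability measure $\nu$ on $I^d$
we mean a family of pairwise disjoint Borel sets $P_1,\dots,P_N\subset I^d$ with
$\nu(P_i)=1/N$. Such a family covers the cube up to a $\nu$-null set. Diameters
are taken in the Euclidean norm.

\begin{theorem}\label{basic}
Let $\M$ be $d$-rectifiable, and let $P_1,\dots,P_N$ be an equal measure
partition for $\nu$. Then
\begin{equation}\label{b1}
\rho_N(\M)\ge N^2\langle\rho\rangle-\Lip(f)\sum_{i=1}^N\diam P_i,
\end{equation}
and, under the condition \eqref{xi},
\begin{equation}\label{b2}
\lambda_N(\xi,\M)\le\tfrac12\,c_0(\xi)\Lip(f)\sum_{i=1}^N\diam P_i.
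\end{equation}
\end{theorem}

\begin{proof}
Take $2N$ independent random points $Z_i,Z_i'\in P_i\cap\cO$, $1\le i\le N$,
where $Z_i$ and $Z_i'$ have the law $N\nu|_{P_i}$. Put $x_i=f(Z_i)$ and
$x_i'=f(Z_i')$. As $f$ is injective, $X=\{x_1,\dots,x_N\}$ consists of $N$
distinct points. The laws $\mu_i$ of the points $x_i$ add up to $N\mu$, and
\begin{equation}\label{S}
S:=\sum_{i=1}^N\bE\,\rho(x_i,x_i')\le\Lip(f)\sum_{i=1}^N\diam P_i.
\end{equation}
Separating the terms with $i\ne j$ from those with $i=j$, we find
\begin{equation}\label{mean}
N^2\langle\rho\rangle=\sum_{i,j=1}^N\iint\rho\,d\mu_i\,d\mu_j
=\bE\,\rho[X]+S.
\end{equation}
Since $\rho_N(\M)\ge\bE\,\rho[X]$, this gives \eqref{b1}.

Let $B$ be a ball and $\chi_B$ its indicator function. The number
$\#(B\cap X)=\sum_i\chi_B(x_i)$ has mean $N\mu(B)$, and its summands are
independent. Hence
\begin{equation}\label{var}
\bE\,\Lambda[B,X]^2=\sum_{i=1}^N\mu_i(B)\bigl(1-\mu_i(B)\bigr)
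=\frac12\sum_{i=1}^N\bE\,|\chi_B(x_i)-\chi_B(x_i')|.
\end{equation}
Given $x,x',y\in\M$, let $a\le b$ be the numbers $\rho(x,y),\rho(x',y)\in T$
in increasing order. The ball $B_r(y)$ contains exactly one of $x,x'$ if and
only if $a\le r<b$. By \eqref{xi} and the triangle inequality,
\[
\int\limits_T|\chi_{B_r(y)}(x)-\chi_{B_r(y)}(x')|\,d\xi(r)
=\xi([a,b))\le c_0(\xi)\,\rho(x,x').
\]
Now put $B=B_r(y)$ in \eqref{var} and integrate against $d\xi(r)\,d\mu(y)$.
Fubini's theorem yields
\begin{equation}\label{lam}
\lambda_N(\xi,\M)\le\bE\,\lambda[\xi,X]\le\tfrac12\,c_0(\xi)\,S,
\end{equation}
and \eqref{b2} follows from \eqref{S}.
\end{proof}

\section{Construction of partitions by columns. Proof of Theorem~\ref{main}}

The only geometric fact we need is the following.

\begin{theorem}\label{part}
For every absolutely continuous probability measure $\nu$ on $I^d$ and every
$N\ge1$, there is an equal measure partition $P_1,\dots,P_N$ with
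\begin{equation}\label{sum}
\sum_{i=1}^N\diam P_i\le\bigl(1+3\sqrt{d-1}\,\bigr)N^{1-\frac1d}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{basic} to this partition.
\end{proof}

Several earlier constructions are related to Theorem~\ref{part}. Partitions in
which \emph{every} part has diameter $O(N^{-1/d})$ are built from dyadic cubes
by Gigante and Leopardi \cite{GL}; see also Voinov \cite{Vo}. They require
connectedness and Ahlfors regularity, which are not assumed here.

Two constructions from other fields do apply to irregular measures. Chevallier
\cite{Ch} splits a measure on the cube into $N$ measures of equal mass by $N$
successive applications of the pigeonhole principle. Summing his diameter bounds
gives the order $N^{1-1/d}$ with the constant $2d^{3/2}/(d-1)$ for $d\ge2$, and
loses a logarithm for $d=1$. He and Owen \cite{HO} and Gerber, Chopin and
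Whiteley \cite{GCW} cut a measure into equal parts along the Hilbert curve. This
leads to the constant $2\sqrt{d+3}$, once the curve has been constructed and
shown to be H\"older continuous and measure preserving. Thus the growth $\sqrt d$
can also be extracted from these works, with better constants than $C_d$ for
large $d$, although neither estimate reaches $d2^{d-1}$ for $d\le2$.

The proof below shares with \cite{HO,GCW} the idea of ordering the cube and
cutting at quantiles. The up-and-down passage through columns is borrowed from
the strip method for short paths through $N$ points, see Few \cite{Fe}. Unlike
these constructions, it needs no curve: the columns are taken in an arbitrary
order, and a part that meets more than one column is estimated trivially.

\begin{proof}[Proof of Theorem~\ref{part}]
Put $k=\lfloor N^{1/d}\rfloor$ and $m=k^{d-1}$. Since $k\le N^{1/d}\le2k$,
\begin{equation}\label{km}
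m\le N^{1-\frac1d},\qquad N/k\le2N^{1-\frac1d}.
\end{equation}
Let $Q_0,\dots,Q_{m-1}$ be the open grid cubes of side $1/k$ in $I^{d-1}$,
listed in any order. The \emph{columns} $Q_j\times(0,1)$ cover $I^d$ up to a
null set. (For $d=1$ the only column is the interval $(0,1)$.) For $u\in Q_j$
and $0<z<1$ define
\[
t(u,z)=\begin{cases}
j+z,& j\text{ even},\\
j+1-z,& j\text{ odd}.
\end{cases}
\]
Thus the $j$-th column is the set $\{j<t<j+1\}$, and the height
$z=\dist(t,2\mathbb Z)$ is a $1$-Lipschitz function of $t$.

Each level set of $t$ lies in a hyperplane, so the function
$s\mapsto\nu\{t<s\}$ is continuous. It grows from $0$ to $1$ on $[0,m]$. We can
therefore choose $0=s_0<s_1<\dots<s_N=m$ so that the sets
\[
P_i=\{s_{i-1}<t<s_i\},\qquad 1\le i\le N,
\]
form an equal measure partition.

On $P_i$ the height $z$ stays in a segment of length $h_i=s_i-s_{i-1}$. If the
interval $(s_{i-1},s_i)$ contains no integer, then $P_i$ lies in one column, and
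$u$ stays in a cube of side $w_i=1/k$. At most $m-1$ of these intervals contain
an integer. For them we use only that $u\in I^{d-1}$, and put $w_i=1$. By
\eqref{km},
\begin{equation}\label{hw}
\sum_{i=1}^Nh_i=m\le N^{1-\frac1d},\qquad
\sum_{i=1}^Nw_i\le\frac Nk+m\le3N^{1-\frac1d}.
\end{equation}
Since $\diam P_i\le h_i+\sqrt{d-1}\,w_i$, the bound \eqref{sum} follows.
\end{proof}

Theorem~\ref{main} is now fully proved. We close with two remarks on the
constants.

\begin{remark}\label{journal}
The journal version \cite{Sk2} states the discrepancy bound with $d2^{d-3}$
instead of the constant $d2^{d-2}$ of \cite{Sk1}. Our partition gives this
constant too. If $\zeta,\zeta'$ are independent, have a common distribution
function $F$, and take values in a segment of length $l$, then
$\bE|\zeta-\zeta'|=\int2F(s)(1-F(s))\,ds\le l/2$. Apply this to each coordinate
of $Z_i,Z_i'$. By \eqref{hw},
\[
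S\le\frac{\Lip(f)}2\sum_{i=1}^N\bigl(h_i+(d-1)w_i\bigr)
\le\frac{3d-2}{2}\Lip(f)\,N^{1-\frac1d}.
\]
By \eqref{lam} and \eqref{const}, the factor $\frac12C_d$ in \eqref{disc} may
therefore be replaced by $(3d-2)/4\le d2^{d-3}$. That version also considers
sums of distances in a second metric $\rho'\le c\rho$. The identity
\eqref{mean} holds for $\rho'$ as well, and gives \eqref{dist} for $\rho'$ with
$c\Lip(f)$ in place of $\Lip(f)$.
\end{remark}

\begin{remark}\label{sharp}
For no $d$ and $N$ can $C_d$ in \eqref{dist} be replaced by a number smaller
than $\sqrt d/17$. Let $v_d$ be the volume of the Euclidean unit ball, and
define $R$ by $v_dR^d=1/(2N)$. Take $\M=I^d$ with Lebesgue measure and the
metric $\rho(x,y)=\min\{\|x-y\|,R\}$. The identity map $f$ has $\Lip(f)=1$.
Here $\langle\rho\rangle\ge R\bigl(1-\frac1{2N}\bigr)$ and
$\rho_N(\M)\le N(N-1)R$. Moreover,
$v_de^{-d/2}\le\int_{\mathbb R^d}e^{-d\|x\|^2/2}\,dx=(2\pi/d)^{d/2}$. Hence
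\[
N^2\langle\rho\rangle-\rho_N(\M)\ge\frac{NR}2
\ge\frac14\sqrt{\frac d{2\pi e}}\;N^{1-\frac1d}
\ge\frac{\sqrt d}{17}\,N^{1-\frac1d}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al}
J.~R.~Alexander,
\emph{On the sum of distances between $n$ points on a sphere},
Acta Math. Hungar. {\bf 23} (1972), 443--448.

\bibitem{Be}
J.~Beck,
\emph{Sums of distances between points on a sphere --- an application of the
theory of irregularities of distribution to discrete geometry},
Mathematika {\bf 31} (1984), 33--41.

\bibitem{BC}
J.~Beck, W.~W.~L.~Chen,
\emph{Irregularities of Distribution},
Cambridge Tracts in Math., vol.~89, Cambridge Univ. Press, 1987.

\bibitem{BCCGT}
L.~Brandolini, W.~W.~L.~Chen, L.~Colzani, G.~Gigante, G.~Travaglini,
\emph{Discrepancy and numerical integration on metric measure spaces},
J. Geom. Anal. {\bf 29} (2019), 328--369; arXiv:1308.6775.

\bibitem{Ch}
J.~Chevallier,
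\emph{Uniform decomposition of probability measures: quantization,
classification, rate of convergence}, arXiv:1801.02871 (2018).

\bibitem{Fe}
L.~Few,
\emph{The shortest path and the shortest road through $n$ points},
Mathematika {\bf 2} (1955), 141--144.

\bibitem{GCW}
M.~Gerber, N.~Chopin, N.~Whiteley,
\emph{Negative association, ordering and convergence of resampling methods},
Ann. Statist. {\bf 47} (2019), 2236--2260; arXiv:1707.01845.

\bibitem{GL}
G.~Gigante, P.~Leopardi,
\emph{Diameter bounded equal measure partitions of Ahlfors regular metric
measure spaces},
Discrete Comput. Geom. {\bf 57} (2017), 419--430; arXiv:1510.05236.

\bibitem{HO}
Z.~He, A.~B.~Owen,
\emph{Extensible grids: uniform sampling on a space-filling curve},
J. Roy. Statist. Soc. Ser.~B {\bf 78} (2016), 917--931; arXiv:1406.4549.

\bibitem{Sk1}
M.~M.~Skriganov,
\emph{Point distributions in compact metric spaces},
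arXiv:1512.00364 (2015).

\bibitem{Sk2}
M.~M.~Skriganov,
\emph{Point distributions in compact metric spaces},
Mathematika {\bf 63} (2017), 1152--1171; arXiv:1701.04007.

\bibitem{St}
K.~B.~Stolarsky,
\emph{Sums of distances between points on a sphere}, II,
Proc. Amer. Math. Soc. {\bf 41} (1973), 575--582.

\bibitem{Vo}
G.~Voinov,
\emph{Optimal-diameter partitions into regions of prescribed measure},
arXiv:2609.23867 (2026).

\end{thebibliography}

\end{document}
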